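\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}
\newtheorem{thmm}[lemm]{Theorem}
\newtheorem{corr}[lemm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{lemm}{section}

\title{Lattice Translations in Perforated Domains\\ and Interior Lipschitz Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Russell's large-scale interior Lipschitz estimate for
linear elasticity in periodically perforated domains. Subtracting a well-chosen
lattice translate from a solution produces a solution with half the averaged
gradient on a ball of a quarter of the radius, and the estimate follows by
induction. The proof needs no homogenization theory, no extension into the
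holes, no higher-order differences, and no discrete Sobolev inequality. It
applies to every connected periodic Lipschitz domain, and it yields the
Liouville property for solutions of sublinear growth.
\end{abstract}

\section{Introduction}\label{sec1}

This note gives an elementary proof of the interior Lipschitz estimate
of~\cite{russell} for the operator
\[
\mathcal{L}_\e=-\operatorname{div}\big(A(x/\e)\nabla\big),\qquad x\in\e\omega,\quad \e>0,
\]
with zero traction on $\partial(\e\omega)$. Here $d\geq2$, and
$\omega\subseteq\R^d$ is a nonempty connected open set with Lipschitz boundary
such that $\omega+z=\omega$ for all $z\in\Z^d$. These hypotheses on $\omega$ are
in force throughout. In~\cite{russell} the components of $\R^d\setminus\omega$
are also required to be bounded and mutually separated, but we will not need
this.

The tensor $A=\{a_{ij}^{\alpha\beta}\}_{1\leq i,j,\alpha,\beta\leq d}$ is real
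and measurable. For $y\in\omega$, $z\in\Z^d$, and symmetric matrices $\xi$, it
satisfies
\begin{gather}
a_{ij}^{\alpha\beta}(y)=a_{ji}^{\beta\alpha}(y)=a_{\alpha j}^{i\beta}(y),\label{sym}\\
\kappa_1|\xi|^2\leq a_{ij}^{\alpha\beta}(y)\xi_i^\alpha\xi_j^\beta\leq\kappa_2|\xi|^2,\label{ell}\\
A(y+z)=A(y),\label{per}
\end{gather}
where $\kappa_1,\kappa_2>0$ and repeated indices are summed.

Given a ball $B$, we call $u_\e\in H^1(B\cap\e\omega;\R^d)$ a
\emph{solution in $B$} if
\begin{equation}\label{weak}
\int_{B\cap\e\omega}A(x/\e)\nabla u_\e\cdot\nabla\psi=0
\qquad\text{for all }\psi\in C_0^\infty(B;\R^d).
\end{equation}
The test functions need not vanish on $\partial(\e\omega)$. Thus~\eqref{weak}
is the weak form of the system $\mathcal{L}_\e(u_\e)=0$ in $B\cap\e\omega$
together with the traction condition $n\cdot A(x/\e)\nabla u_\e=0$ on
$B\cap\partial(\e\omega)$.

The result to be proved is Theorem~1.1 of~\cite{russell}, where it is stated
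for $\e\leq r<R/3$.

\begin{thmm}\label{main}
Let $A$ satisfy \eqref{sym}--\eqref{per}, and let $u_\e$ be a solution in
$B(x_0,R)$, where $x_0\in\R^d$. Then for $\e\leq r\leq R$,
\begin{equation}\label{lip}
\left(\frac1{r^d}\int_{B(x_0,r)\cap\e\omega}|\nabla u_\e|^2\right)^{1/2}
\leq C\left(\frac1{R^d}\int_{B(x_0,R)\cap\e\omega}|\nabla u_\e|^2\right)^{1/2},
\end{equation}
where $C$ depends only on $d$, $\omega$, $\kappa_1$, and $\kappa_2$.
\end{thmm}

Both corollaries drawn in~\cite{russell} follow in the usual way. The first
combines~\eqref{lip} with Schauder theory below the scale $\e$.

\begin{corr}\label{pointwise}
In the setting of Theorem~\ref{main}, suppose also that $A$ is H\"older
continuous and that $\omega$ is of class $C^{1,\alpha}$ for some $\alpha>0$.
Then, for any $\e,R>0$,
\[
\|\nabla u_\e\|_{L^\infty(B(x_0,R/3)\cap\e\omega)}
\leq C\left(\frac1{R^d}\int_{B(x_0,R)\cap\e\omega}|\nabla u_\e|^2\right)^{1/2},
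\]
where $C$ depends in addition on $\alpha$ and on the H\"older exponent and
constant of $A$.
\end{corr}

The second is a Liouville property. It covers in particular growth of order
$R^\nu$ with $\nu<1$.

\begin{corr}\label{liouville}
Let $A$ satisfy \eqref{sym}--\eqref{per}, and let $u$ be a solution with $\e=1$
in every ball. If
\[
\liminf_{R\to\infty}\frac1R\left(\frac1{R^d}\int_{B(0,R)\cap\omega}|u|^2\right)^{1/2}=0,
\]
then $u$ is constant.
\end{corr}

For $\omega=\R^d$, estimates of the type~\eqref{lip} go back to the compactness
method of Avellaneda and Lin~\cite{AL}. The proof in~\cite{russell} follows the
scheme of~\cite{ASm,ASh,shen17}. It establishes an $H^1$-convergence rate, using
correctors, flux correctors, smoothing, and nontangential maximal function
estimates, and then runs a Campanato iteration. That rate
\cite[Theorem~1.4]{russell} is a separate result, which is neither used nor
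reproved here. Approximation by the homogenized system is also the basis of
recent work on rigid inclusions~\cite{LD}.

The closest earlier work, and the simplest proof of~\eqref{lip} that we know
of, is due to Shen~\cite{shen21}. He treats inclusions of any contrast, with
holes as a limiting case. His proof adapts a method of Armstrong, Kuusi, and
Smart~\cite{AKS}, which rests on an idea of Moser and Struwe~\cite{MS}: integer
differences of solutions are solutions. For holes, Shen extends the solution
across each hole to obtain Caccioppoli's inequality. He applies that inequality
to differences of all orders up to $[d/2]+1$, bounds the differences of cell
averages by a discrete Sobolev inequality, and finally passes from cell averages
back to $\nabla u$.

We also start from the idea of Moser and Struwe, but take \emph{one long
difference} in place of many short ones. Let $\e=1$ and write
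\[
u=u(\cdot+z)+v,\qquad z\in\Z^d,\quad |z|\lesssim\theta R,
\]
with $\theta$ small and fixed. Because there are many such $z$, the pigeonhole
principle gives one for which $u(\cdot+z)$ already obeys the desired bound.
Because $|z|/R$ is small, Caccioppoli's inequality shows that the averaged
gradient of the solution $v$ on $B(x_0,R/4)$ is at most half that of $u$ on
$B(x_0,R)$. Induction on $R$ finishes the proof. The closing step is an
absorption of the kind familiar from Schauder theory (compare~\cite{simon}).

The holes are handled by a single observation: the gradient and the lattice
difference agree on rigid displacements. This replaces the extension operators
of~\cite{russell,shen21}. Apart from basic properties of Sobolev spaces, the only
result quoted in the proof of Theorem~\ref{main} is Korn's inequality on a fixed
bounded Lipschitz domain.

Section~\ref{sec2} fixes notation and recalls Korn's inequality.
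Section~\ref{sec3} compares differences with gradients. Theorem~\ref{main} and
its corollaries are proved in Section~\ref{sec4}.

\section{Notation and Preliminaries}\label{sec2}

The substitution $u(x)=u_\e(\e x)$ reduces every statement above to the case
$\e=1$, which we assume from now on. Unless stated otherwise, $C$ depends only
on $d$, $\omega$, $\kappa_1$, and $\kappa_2$. Fix $x_0\in\R^d$ and write
\[
B(s)=B(x_0,s),\qquad \|f\|_s=\|f\|_{L^2(B(s)\cap\omega)},\qquad
E(s;u)=s^{-d/2}\|\nabla u\|_s .
\]
For an $\R^d$-valued function $w$, let $\nabla w$ be the matrix with columns
$\partial_jw$, and let $e(w)$ be its symmetric part. Let $Dw$ be the matrix with
columns
\[
D_jw=w(\cdot+e_j)-w,
\]
where $e_1,\dots,e_d$ is the standard basis. A \emph{rigid displacement} is a
map $\rho(x)=Wx+b$ with $W^T=-W$. Note that $D\rho=\nabla\rho=W$.

By~\eqref{sym}, the bilinear form
$A\xi\cdot\zeta=a_{ij}^{\alpha\beta}\xi_j^\beta\zeta_i^\alpha$ is symmetric and
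depends only on the symmetric parts of $\xi$ and $\zeta$. Hence, for every
matrix $\xi$,
\begin{equation}\label{form}
\kappa_1\left|\tfrac12(\xi+\xi^T)\right|^2\leq A\xi\cdot\xi\leq\kappa_2|\xi|^2 .
\end{equation}
Since $\partial\omega$ is Lipschitz, restrictions of $C_0^\infty(\R^d)$
functions are dense in $H^1(\omega)$. So~\eqref{weak} holds for each
$\psi\in H^1(\omega;\R^d)$ that vanishes outside a compact subset of $B$.

We quote the classical Korn inequality in the following form; see
\cite[Chapter~I, \S2]{OSY}.

\begin{thmm}\label{korn}
Let $G$ be a bounded connected Lipschitz domain. There is a constant $C_G$ such
that for each $w\in H^1(G;\R^d)$, some rigid displacement $\rho$ satisfies
\begin{equation}\label{K}
\|w-\rho\|_{H^1(G)}\leq C_G\|e(w)\|_{L^2(G)} .
\end{equation}
\end{thmm}

The intersection of $\omega$ with a cube may be neither connected nor Lipschitz,
so we enlarge it. This is a standard device for connected periodic sets
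(compare~\cite{ACDP}).

\begin{lemm}\label{cell}
There is a bounded open set $Y$ with
$\omega\cap[0,2]^d\subset Y\subset\omega$ for which the conclusion of
Theorem~\ref{korn} holds.
\end{lemm}

\begin{proof}
Each point of the compact set $\overline\omega\cap[0,2]^d$ has an open
neighborhood, a ball or a coordinate cylinder, whose intersection with $\omega$
is a bounded connected Lipschitz domain. Finitely many of these domains cover
$\omega\cap[0,2]^d$. Since $\omega$ is connected, we can join them by finite
chains of balls in $\omega$. Let $Y$ be the union of the domains and the balls.

As $Y$ is connected, it suffices to show that~\eqref{K} passes from two
intersecting bounded open sets $G,G'$ to their union. Let $\rho,\rho'$ be the
rigid displacements associated with $w$ on $G,G'$. All norms on the
finite-dimensional space of rigid displacements are equivalent, so
\[
\|\rho-\rho'\|_{H^1(G')}\leq C\|(w-\rho')-(w-\rho)\|_{H^1(G\cap G')}
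\leq C\|e(w)\|_{L^2(G\cup G')},
\]
with $C$ depending on $G$ and $G'$. Hence $\rho$ works on $G\cup G'$.
\end{proof}

We fix such a set $Y$, and let $L\geq1$ be the diameter of $Y\cup[0,2]^d$.

\section{Difference Estimates in $H^1(\omega)$}\label{sec3}

This section does not involve the equation. Its first lemma implies the other
two.

\begin{lemm}\label{compare}
For $s>0$ and $w\in H^1(B(s+L)\cap\omega;\R^d)$,
\[
\|Dw-\nabla w\|_s\leq C\|e(w)\|_{s+L}.
\]
\end{lemm}

\begin{proof}
Let $Q=[0,1)^d$. If $x\in Q\cap\omega$, then $x$ and $x+e_j$ lie in $Y$. Given
$g\in H^1(Y;\R^d)$, take $\rho$ from Lemma~\ref{cell}. Since
$D\rho=\nabla\rho$,
\[
\|Dg-\nabla g\|_{L^2(Q\cap\omega)}
\leq C\|g-\rho\|_{H^1(Y)}\leq C\|e(g)\|_{L^2(Y)} .
\]
Apply this to $g=w(\cdot+z)$ for each $z\in\Z^d$ such that $Q+z$ meets $B(s)$,
and sum the squares. The corresponding sets $Y+z$ lie in $B(s+L)\cap\omega$, and
no point belongs to more than $(L+1)^d$ of them.
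\end{proof}

\begin{lemm}\label{translate}
For $s>0$, $z\in\Z^d$, and $w\in H^1(B(s+|z|+L)\cap\omega;\R^d)$,
\[
\|w-w(\cdot+z)\|_s\leq C|z|\,\|\nabla w\|_{s+|z|+L}.
\]
\end{lemm}

\begin{proof}
Telescoping along a shortest lattice path from $0$ to $z$ writes
$w-w(\cdot+z)$ as a sum of at most $\sqrt d\,|z|$ terms $\pm D_jw(\cdot+y)$, with
$y\in\Z^d$ and $|y|\leq|z|$. The norm $\|\cdot\|_s$ of each term is at most
$\|Dw\|_{s+|z|}$. By Lemma~\ref{compare}, this is at most
$C\|\nabla w\|_{s+|z|+L}$.
\end{proof}

The next lemma is Korn's first inequality for $\omega$. Inequalities of this
kind are well known and are usually obtained by extension
\cite[Chapter~I, \S4]{OSY}. We instead carry out Korn's classical integration by
parts with $D$ in place of $\nabla$, which produces no boundary terms.

\begin{lemm}\label{globalkorn}
For $w\in H^1(\omega;\R^d)$,
\[
\|\nabla w\|_{L^2(\omega)}\leq C\|e(w)\|_{L^2(\omega)} .
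\]
\end{lemm}

\begin{proof}
All norms and inner products in this proof are those of $L^2(\omega)$. The
adjoint of $D_i$ is $D_i^*f=f(\cdot-e_i)-f$, which commutes with $D_j$.
Therefore
\[
\langle Dw,(Dw)^T\rangle=\sum_{i,j}\langle D_jw^i,D_iw^j\rangle
=\sum_{i,j}\langle D_i^*w^i,D_j^*w^j\rangle
=\Big\|\sum_iD_i^*w^i\Big\|^2\geq0 .
\]
It follows that
\[
\|Dw\|\leq\|Dw+(Dw)^T\|\leq2\|e(w)\|+2\|Dw-\nabla w\|,
\]
and so $\|\nabla w\|\leq2\|e(w)\|+3\|Dw-\nabla w\|$. Lemma~\ref{compare} with
$s\to\infty$ bounds the last term by $C\|e(w)\|$.
\end{proof}

\section{Interior Lipschitz Estimate}\label{sec4}

We begin with Caccioppoli's inequality, proved in the standard way.

\begin{lemm}\label{cacc}
If $v$ is a solution in $B(2s)$, then
\[
\|\nabla v\|_s\leq\frac Cs\|v\|_{2s}.
\]
\end{lemm}

\begin{proof}
Take $\varphi\in C_0^\infty(B(2s))$ with $\varphi=1$ on $B(s)$ and
$|\nabla\varphi|\leq C/s$, and put $F=v\otimes\nabla\varphi$. By the symmetry
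of $A$,
\[
A\nabla(\varphi v)\cdot\nabla(\varphi v)=A\nabla v\cdot\nabla(\varphi^2v)+AF\cdot F .
\]
The first term on the right has integral zero over $\omega$ by~\eqref{weak}.
Hence~\eqref{form} gives
\[
\kappa_1\|e(\varphi v)\|_{L^2(\omega)}^2\leq\kappa_2\|F\|_{L^2(\omega)}^2
\leq Cs^{-2}\|v\|_{2s}^2 .
\]
Now apply Lemma~\ref{globalkorn} to $\varphi v$.
\end{proof}

The main step exchanges a solution for a smaller one, at a controlled cost.

\begin{lemm}\label{step}
There is $\theta\in(0,1/4]$, depending only on $d$, $\omega$, $\kappa_1$, and
$\kappa_2$, with the following property. If $u$ is a solution in $B(R)$ and
$1\leq r\leq\theta R$, then there is a solution $v$ in $B(R/4)$ such that
\begin{align}
E(r;u)&\leq(3/\theta)^{d/2}E(R;u)+E(r;v),\label{cost}\\
E(R/4;v)&\leq\tfrac12E(R;u).\label{gain}
\end{align}
\end{lemm}

\begin{proof}
We first require that $(\sqrt d+L)\theta\leq1/2$, which forces $\theta\leq1/4$.
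The set $Z=\Z^d\cap[0,\theta R]^d$ has at least $(\theta R)^d$ elements. Since
$1\leq r\leq\theta R$ and $L\geq1$, each $z\in Z$ satisfies
\begin{equation}\label{room}
|z|+\max\{r,L\}\leq(\sqrt d+L)\theta R\leq R/2 .
\end{equation}
The balls $B(x_0+z,r)$, $z\in Z$, are thus contained in $B(R)$. No point lies in
more than $(2r+1)^d\leq(3r)^d$ of them, so
\[
\sum_{z\in Z}\|\nabla u(\cdot+z)\|_r^2\leq(3r)^d\|\nabla u\|_R^2 .
\]
Choose $z\in Z$ for which the summand is smallest. Then
\[
E(r;u(\cdot+z))\leq(3/\theta)^{d/2}E(R;u).
\]
Set $v=u-u(\cdot+z)$. The triangle inequality gives~\eqref{cost}.

By~\eqref{room} and the periodicity of $A$ and $\omega$, the function $v$ is a
solution in $B(R/2)$. Lemmas~\ref{cacc} and~\ref{translate},
with~\eqref{room}, give
\[
\|\nabla v\|_{R/4}\leq\frac CR\|v\|_{R/2}\leq\frac{C|z|}{R}\|\nabla u\|_R .
\]
Since $|z|\leq\sqrt d\,\theta R$, we obtain $E(R/4;v)\leq C_0\theta E(R;u)$ with
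$C_0$ independent of $\theta$. Requiring also that $C_0\theta\leq1/2$
gives~\eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $r\geq1$ and put $K=2(3/\theta)^{d/2}$. We show by induction on $n\geq0$
that
\[
E(r;u)\leq K E(R;u)
\]
for all $R\in[r,4^nr/\theta]$ and all solutions $u$ in $B(R)$.

If $r\leq R\leq r/\theta$, then
$E(r;u)\leq(R/r)^{d/2}E(R;u)\leq KE(R;u)$. This is the case $n=0$.

Assume the claim for $n$, and let $r/\theta<R\leq4^{n+1}r/\theta$. Take $v$ from
Lemma~\ref{step}. Since $r\leq R/4\leq4^nr/\theta$, the induction hypothesis
applies to $v$ in $B(R/4)$. By~\eqref{cost} and~\eqref{gain},
\[
E(r;u)\leq\frac K2E(R;u)+KE(R/4;v)\leq KE(R;u).
\]
This proves~\eqref{lip} with $C=K$, which does not depend on $x_0$, $r$, or $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pointwise}]
As in~\cite{russell}, we use the classical local Schauder estimate for the
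traction problem. Under the hypotheses of the corollary, it states that a
solution in $B(y,s)$, with $y\in\omega$ and $0<s\leq1$, has a continuous gradient
in $B(y,s)\cap\omega$ and satisfies
\[
|\nabla u(y)|\leq C\left(\frac1{s^d}\int_{B(y,s)\cap\omega}|\nabla u|^2\right)^{1/2}.
\]
Let $y\in B(R/3)\cap\omega$, so that $B(y,R/2)\subset B(R)$. If $R\leq2$, take
$s=R/2$. If $R>2$, take $s=1$ and apply Theorem~\ref{main} with center $y$ and
radii $1$ and $R/2$. In either case $|\nabla u(y)|\leq CE(R;u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{liouville}]
Take $x_0=0$. For $1\leq r\leq R/2$, Theorem~\ref{main} and Lemma~\ref{cacc}
give
\[
E(r;u)\leq CE(R/2;u)\leq CR^{-1-d/2}\|u\|_R .
\]
The right side tends to zero along a sequence $R\to\infty$. Thus $\nabla u=0$ on
the connected set $\omega$, and $u$ is constant.
\end{proof}

\end{document}
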